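# Exact parametric correlator of Coulomb blockade peak heights in time-reversal symmetric quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the correlator $c_g(x)$ of Coulomb blockade peak heights in a chaotic quantum dot with preserved time-reversal symmetry and two equivalent single-channel leads. This function has been known from simulations, a Lorentzian fit, and limiting forms. Within Dyson's circular Brownian motion model we derive an exact expression for every value of the rescaled parameter $x$ and every pair of peaks. It is an integral of a Fredholm Pfaffian against an explicit rational weight. The main step is an exact reduction of the nonlinear dependence on the wave function to a problem for $2\times2$ matrices. We also show that $c_g$ is completely monotone in $x^2$ and obeys a simple upper bound.

## I. Introduction

The heights of the conductance peaks of a weakly coupled quantum dot probe single wave functions. In a chaotic dot their distribution follows from Random Matrix Theory (RMT) [1]. Experiments can also follow one peak while an external parameter is varied [2].

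The resulting correlator was introduced by Alhassid and Attias [3] and by Bruus, Lewenkopf, and Mucciolo [4]. For shape deformations at zero magnetic field, Ref. [5] obtained the universal curve by diagonalizing random matrices and compared it with a billiard. Reference [3] fitted it by a Lorentzian of width $0.37\pm0.04$, and showed from the small-$x$ behavior that the fit cannot be exact. For broken time-reversal symmetry the limit of large field differences is also known [6]. To our knowledge, the full curve has not been derived in either symmetry class.

There are two obstacles. First, a peak belongs to a level with a fixed *label*, whereas supersymmetry gives correlators at fixed *energies* [7]. Smolyarenko and Simons [8] overcame this for level positions in the unitary class by integrating over a counting phase. Second, the peak height is not a polynomial in the wave function, so its correlator involves all moments of the overlap of the two eigenstates.

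In this work we remove both obstacles for the orthogonal class. We borrow the counting phase from Ref. [8] and the expansion in Jack polynomials from work on the Calogero–Sutherland model [9]. The matrix projection and the probability weights of Sec. III come from harmonic analysis on large symmetric spaces [10,11]. Pfaffian structures for related weights were found in Ref. [12]. The new elements are the reduction of the peak height to two channels and the resulting formula for its correlator.

When the temperature lies between the resonance widths and the mean level spacing, the height of peak $j$ is proportional to $\Gamma_L\Gamma_R/(\Gamma_L+\Gamma_R)$ [13]. In RMT the two widths are squared components of a real unit eigenvector $u_j\in\mathbb R^N$. In units of the mean width,

$$
g_j=Nf(u_j),\qquad f(u)=\frac{u_1^2u_2^2}{u_1^2+u_2^2}. \tag{1}
$$

The mean of $g_j$ is $1/4$, and its variance tends to $1/8$. It will be essential that $f$ is homogeneous of degree two.

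## II. Parametric correlator and Brownian motion

### A. The model

Two-point parametric correlations in RMT are those of Dyson's Brownian motion [14] at time $t=x^2$ [15]. Here $x=X\sqrt{C_v(0)}$ is the external parameter rescaled by the rms level velocity, as in Ref. [5].

We use the circular version. A symmetric unitary matrix $S(t)$ of even size $N$ starts in the circular orthogonal ensemble (COE) and diffuses with generator $(2\pi^2/N^2)\nabla^2$. The Laplacian is that of the metric ${\rm tr}\,dS\,dS^\dagger$. The eigenphases $\theta_j$ do not cross. We follow them continuously and put $\varepsilon_j=N\theta_j/2\pi$, with $\varepsilon_{j+N}=\varepsilon_j+N$ and $g_{j+N}=g_j$. Then

$$
d\varepsilon_j=dw_j+\frac12\sum_{k\ne j}\frac{dt}{\varepsilon_j-\varepsilon_k}, \tag{2}
$$

with unit Wiener processes $w_j=w_{j+N}$ and a symmetric sum over $k\in\mathbb Z$. The mixing angle of two eigenvectors has variance rate $\frac12(\varepsilon_j-\varepsilon_k)^{-2}$, summed over periodic images.

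These are the bulk equations of the Gaussian model of Refs. [3–5], with periodic boundary conditions. That the two models have the same large-$N$ limit is the usual universality assumption, which we do not prove. The derivation below is for the circular model and uses no approximation.

We study

$$
c_g^{(r)}(x)=\lim_{N\to\infty}8\Big[\langle g_j(0)\,g_{j+r}(x^2)\rangle-\tfrac1{16}\Big], \tag{3}
$$

where the average includes $j=1,\dots,N$. The correlator of Ref. [5] is $c_g=c_g^{(0)}$.

### B. The result

Let $x>0$, $\omega\in\mathbb R$, $\zeta=e^{2\pi i\alpha}$ with $0<\alpha<1$, and $|\vartheta_1|,|\vartheta_2|<\pi$. With principal branches, define

$$
\phi(p)=e^{-\pi^2x^2p^2/8-i\pi\omega p/2}\,\phi_{\vartheta_1}(p)\phi_{\vartheta_2}(p),\qquad
\phi_\vartheta(p)=\Big(1-ip\tan\frac\vartheta2\Big)^{-1/2}. \tag{4}
$$

Choose $\eta>0$ with $\eta|\tan(\vartheta_{1,2}/2)|<1$. On the lines ${\rm Im}\,p=\pm\eta$, oriented from left to right, put

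$$
d\nu_\pm(p)=\pm\frac{i}{4\pi}\frac{\phi(p)\,dp}{\sqrt{1-p^2}} .
$$

For $h,h'\in(-1,1)$ let

$$
a_\pm(h)=\int\frac{d\nu_\pm(p)}{p-h},\qquad
\sigma(h)=\frac1\pi\int_1^\infty\frac{\phi(p)\,dp}{\sqrt{p^2-1}\,(p-h)},
$$

$$
B_\pm(h,h')=\iint{\rm sgn}(p'-p)\,\frac{d\nu_\pm(p)\,d\nu_\pm(p')}{(p-h)(p'-h')} .
$$

With $a=\sum_\pm(\zeta^{\pm1}-1)a_\pm$ and $b=\sigma+a_++a_-$, these define the antisymmetric kernel

$$
K(h,h')=\sum_\pm(\zeta^{\pm2}-1)B_\pm(h,h')+a(h)b(h')-b(h)a(h'). \tag{5}
$$

Its Fredholm Pfaffian is the absolutely convergent series

$$
Z=\sum_{n\ge0}\frac1{n!}\int_{[-1,1]^n}{\rm Pf}\left[\begin{pmatrix}K&\partial'K\\ \partial K&\partial\partial'K\end{pmatrix}(h_i,h_k)\right]_{i,k=1}^n\prod_{i=1}^n\frac{(1-h_i^2)\,dh_i}{\phi(h_i)^2}, \tag{6}
$$

where $\partial$ and $\partial'$ act on the first and second argument.

For integers $\ell\ge0$ and $m\equiv\ell\pmod 2$, write $\mu=m-2\alpha$ and $L=\ell(\ell+1)$. With $\psi=(\vartheta_1+\vartheta_2)/2$ and $\rho=(\vartheta_1-\vartheta_2)/2$, the Legendre coefficients of $Z$ are

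$$
Z_{\ell m}=\frac{2\ell+1}{8\pi}\iint_{[-\pi,\pi]^2}d\vartheta_1d\vartheta_2\,|\sin\rho|\,e^{-i\mu\psi}P_\ell(\cos\rho)\,Z. \tag{7}
$$

Finally, let $W_0=W_1=\mu^2$, and for $\ell\ge2$ let

$$
W_\ell(\mu)=\mu^2+\frac{2\big[T_\ell(\mu)-\mu^3+(1+\frac32L)\mu\big]^2}{L(L-2)},\qquad
T_\ell(\mu)=\frac{\prod_{j=0}^{\ell+1}(\mu+\ell+1-2j)}{\prod_{j=1}^{\ell-1}(\mu+\ell-2j)}. \tag{8}
$$

Our result is that *the limit (3) exists for all $x>0$ and $r\in\mathbb Z$, and*

$$
\boxed{\;c_g^{(r)}(x)=-\frac12+\frac{\pi^2}{8}\int_{-\infty}^{\infty}d\omega\int_0^1d\alpha\,\frac{e^{-2\pi i\alpha r}}{\sin^2\pi\alpha}\sum_{\ell,m}W_\ell(m-2\alpha)\,Z_{\ell m}\;} \tag{9}
$$

Each operation converges absolutely when performed from the inside out. Sections III–V contain the derivation. We exclude the single value $\alpha=1/2$ throughout.

## III. Reduction to two channels

### A. Harmonics and the counting phase

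We recall some standard facts [16,17]. The group $U(N)$ acts by $S\to U^TSU$. Under this action $L^2({\rm COE})$ splits into inequivalent irreducible spaces, labeled by integers $\lambda_1\ge\dots\ge\lambda_N$. Call the projectors $\Pi_\lambda$. The space $\lambda$ has degree $|\lambda|=\sum_i\lambda_i$ in $S$ and dimension

$$
d_\lambda=\prod_{i<k}\frac{n_i-n_k}{k-i},\qquad n_i=2\lambda_i+N-i .
$$

On it, $-\nabla^2=\sum_i\lambda_i^2+\frac12\sum_{i<k}(\lambda_i-\lambda_k)$. Its $O(N)$-invariant elements are the multiples of the zonal function $\Phi_\lambda$, normalized by $\Phi_\lambda(1)=1$. One has $\|\Phi_\lambda\|^2=1/d_\lambda$, and the matrix element of $U$ in the normalized invariant vector is $\Phi_\lambda(U^TU)$.

With eigenphases taken in $(0,2\pi)$ and a periodic delta function, define

$$
V_N(S)=\prod_ke^{i\alpha(\theta_k-\pi)},\qquad
A_N(S)=\sum_j\delta(\theta_j)f(u_j)\prod_{k\ne j}e^{i\alpha(\theta_k-\pi)}. \tag{10}
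$$

The product in $A_N$ records the label of the level. Indeed, for the continued phases put $\Sigma=\theta_0+\dots+\theta_{N-1}$. Then $\theta_j+\dots+\theta_{j+N-1}=\Sigma+2\pi j$, so up to a constant phase

$$
e^{-i\alpha(\Sigma-N\beta)}A_N(e^{-i\beta}S)=\sum_{j\in\mathbb Z}\zeta^jf(u_j)\,\delta(\theta_j-\beta).
$$

We correlate this expression at time $t$ and $\beta=2\pi\omega/N$ with its complex conjugate at $t=\beta=0$. The factor $e^{-i\alpha\Sigma}=(\det S)^{-\alpha}$ replaces each $\lambda_i$ by $\lambda_i-\alpha$ in the eigenvalue of $\nabla^2$. Hence

$$
\begin{aligned}
\mathcal C_N(\alpha,\omega)&\equiv\sum_{r\in\mathbb Z}\zeta^r\big\langle g_j(0)g_{j+r}(t)\,\delta\big(\omega-\varepsilon_{j+r}(t)+\varepsilon_j(0)\big)\big\rangle\\
&=4\pi^2\sum_\lambda\|\Pi_\lambda A_N\|^2\,e^{-tE_\lambda-2\pi i\omega k_\lambda},
\end{aligned} \tag{11}
$$

where

$$
k_\lambda=\frac{|\lambda|}N-\alpha,\qquad
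E_\lambda=\frac{2\pi^2}{N^2}\Big[\sum_i(\lambda_i-\alpha)^2+\frac12\sum_{i<k}(\lambda_i-\lambda_k)\Big]. \tag{12}
$$

The expansion is legitimate because $A_N$ is a finite measure and the heat kernel is smooth.

The harmonics of $V_N$ are known. Kadell's extension of the Morris integral [18,11] gives

$$
\langle\Phi_\lambda,V_N\rangle=(-1)^{|\lambda|}\prod_{i=1}^N\frac{\Gamma(\frac{i+1}2)^2}{\Gamma(\frac{i+1}2+\alpha-\lambda_i)\,\Gamma(\frac{N-i}2+1-\alpha+\lambda_i)} .
$$

Therefore

$$
M_N(\lambda)\equiv\|\Pi_\lambda V_N\|^2=d_\lambda\prod_{i=1}^N\frac{w(n_i-2\alpha)}{w(N-i)},\qquad
w(y)=\Big[\Gamma\big(1+\tfrac y2\big)\Gamma\big(\tfrac{N+1-y}2\big)\Big]^{-2}. \tag{13}
$$

Since $|V_N|=1$, these weights sum to one.

### B. From $N$ to 2

Split $S$ into blocks, with $S_{11}$ acting on the two lead components, and form

$$
s(S)=S_{11}+S_{12}(1-S_{22})^{-1}S_{21}.
$$

This $2\times2$ matrix is symmetric and unitary [10]. For $U\in U(2)$ it transforms as $s\to U^TsU$. Its distribution is thus invariant, and so it is the COE of size two.

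We have $\det(1-S)=\det(1-S_{22})\det(1-s)$. Taking logarithms along the ray from $0$ to $S$ gives

$$
V_N(S)=\Omega(S)\,V_2(s),\qquad \Omega=\exp\big[2i\alpha\,{\rm Im\,tr}\ln(1-S_{22})\big].
$$

The phase $\Omega$ is invariant under $U(2)$. The map $\mathsf T:F(s)\mapsto\Omega(S)F(s(S))$ is therefore an isometry that commutes with $U(2)$, and $\mathsf TV_2=V_N$.

The key identity is

$$
\mathsf TA_2=A_N. \tag{14}
$$

To prove it, note that $sv=e^{i\vartheta}v$ exactly when ${\rm diag}(e^{-i\vartheta},e^{-i\vartheta},1,\dots,1)S$ has a fixed vector whose first two components form $v$. Thus $\vartheta=0$ exactly when some $\theta_j=0$, and then $v\propto(u_{j1},u_{j2})$. First-order perturbation theory gives $d\theta_j=(u_{j1}^2+u_{j2}^2)\,d\vartheta$. For a unit vector $v$, homogeneity yields

$$
\delta(\vartheta)f(v)=\delta(\theta_j)\,(u_{j1}^2+u_{j2}^2)f(v)=\delta(\theta_j)f(u_j).
$$

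The phases in Eq. (14) agree by $V_N=\Omega V_2$, taken at $\vartheta,\theta_j\to0^+$.

To justify this step, smooth $\delta(\vartheta)$, pair with a continuous function, and integrate first along the circles $e^{-i\beta}S$. Changing variables from $\beta$ to $\vartheta$ leaves $N$ bounded terms, so dominated convergence applies.

Denote the labels for $N=2$ by $\kappa=(\kappa_1,\kappa_2)$. The operator $\mathsf T^\dagger\Pi_\lambda\mathsf T$ commutes with $U(2)$. By Schur's lemma it equals $\sum_\kappa\tau_{\lambda\kappa}\Pi_\kappa$, and the sum is finite. Define the branching coefficients $\Lambda_{\lambda\kappa}$ by

$$
\Phi_\lambda(s\oplus1)=\sum_\kappa\Lambda_{\lambda\kappa}\Phi_\kappa(s). \tag{15}
$$

The matrix element of $U\in U(2)$ between $V_N$ and $\Pi_\lambda V_N$ can now be evaluated in two ways:

$$
M_N(\lambda)\,\Phi_\lambda(U^TU\oplus1)=\sum_\kappa\tau_{\lambda\kappa}M_2(\kappa)\,\Phi_\kappa(U^TU).
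$$

By Eq. (13), $M_2(\kappa)>0$. Thus $\tau_{\lambda\kappa}=M_N(\lambda)\Lambda_{\lambda\kappa}/M_2(\kappa)$, and Eq. (14) gives

$$
\|\Pi_\lambda A_N\|^2=M_N(\lambda)\sum_\kappa\Lambda_{\lambda\kappa}\frac{\|\Pi_\kappa A_2\|^2}{M_2(\kappa)}. \tag{16}
$$

We also record that $\Lambda_{\lambda\kappa}\ge0$, $\sum_\kappa\Lambda_{\lambda\kappa}=1$, and $\sum_\lambda M_N(\lambda)\Lambda_{\lambda\kappa}=M_2(\kappa)$.

### C. The two-channel problem

In terms of Pauli matrices,

$$
s=e^{i\psi}\big[\cos\rho+i\sin\rho\,(\sigma_z\cos2\chi+\sigma_x\sin2\chi)\big].
$$

Here $(\rho,2\chi)$ are polar coordinates on a sphere, and the eigenphases are $\psi\pm\rho$. The space $\kappa$ is spanned by $e^{im\psi}Y_{\ell k}(\rho,2\chi)$, with $m=\kappa_1+\kappa_2$ and $\ell=\kappa_1-\kappa_2$. In particular $\Phi_\kappa=e^{im\psi}P_\ell(\cos\rho)$.

Both eigenvectors have $f=(1-\cos4\chi)/8$. Hence $A_2=\frac18(1-\cos4\chi)A^0$, where $A^0$ is $A_2$ with $f$ replaced by 1. Differentiating $V_2$, including its jumps, gives $(\partial_\psi-2i\alpha)V_2=-2i\sin(\pi\alpha)A^0$. Therefore

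$$
\|\Pi_\kappa A^0\|^2=\frac{\mu^2M_2(\kappa)}{4\sin^2\pi\alpha}.
$$

The term $\cos4\chi$ projects on $k=\pm2$. On the support of $A^0$ we may take $\psi=\rho$. With $e(\rho)=e^{-i\mu(\rho-\pi/2)}$, this gives

$$
\frac{\|\Pi_\kappa A_2\|^2}{M_2(\kappa)}=\frac{\mu^2}{256\sin^2\pi\alpha}\left[1+\frac{|I_2/I_0|^2}{2L(L-2)}\right],\qquad
I_k=\int_0^\pi P_\ell^k(\cos\rho)\,e(\rho)\sin\rho\,d\rho. \tag{17}
$$

The second term is absent for $\ell<2$.

Let $\ell\ge2$ and $\tau=e^{i\pi\mu/2}+(-1)^\ell e^{-i\pi\mu/2}$. Expand $\sin\rho\,P_\ell(\cos\rho)=\sum c_\nu\sin\nu\rho$ over positive $\nu=\ell+1,\ell-1,\dots$. The derivative at $\rho=0$ shows that $\sum\nu c_\nu=1$. Integrating term by term,

$$
I_0/\tau=\sum_\nu\frac{\nu c_\nu}{\nu^2-\mu^2}.
$$

This is an even rational function that behaves as $-\mu^{-2}$ at infinity. By parity and the orthogonality of $P_\ell$ to lower polynomials, it vanishes at $\mu=\ell-2,\ell-4,\dots,2-\ell$. These properties fix it: $I_0=-\mu\tau/T_\ell(\mu)$.

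Next put $y=P_\ell(\cos\rho)$, so that $P_\ell^2=-2y'\cot\rho-Ly$. Legendre's equation gives $\int y\,e'\cos\rho\,d\rho=(\mu^2-L)I_0$. One integration by parts then yields

$$
I_2=2\tau-(2+3L-2\mu^2)I_0 .
$$

Thus Eq. (17) equals $W_\ell(\mu)/(256\sin^2\pi\alpha)$. Equations (11) and (16) now give, at every $N$,

$$
\mathcal C_N=\frac{\pi^2}{64\sin^2\pi\alpha}\sum_{\ell,m}W_\ell(\mu)Z^N_{\ell m}(\omega),\qquad
Z^N_{\ell m}(\omega)=\sum_\lambda M_N(\lambda)\Lambda_{\lambda\kappa}\,e^{-tE_\lambda-2\pi i\omega k_\lambda}. \tag{18}
$$

## IV. The large-$N$ limit

### A. Convergence of each term

Put $\|\lambda\|=N^{-1}\sum_i|\lambda_i|$. We first show that labels with $\|\lambda\|>C$ carry a total weight $\sum M_Ne^{-tE_\lambda}$ that vanishes as $C\to\infty$, uniformly in $N$.

From Eq. (12) and $\sum_{i,k}|\lambda_i-\lambda_k|\ge N\sum_i\big|\lambda_i-|\lambda|/N\big|$ we get

$$
\|\lambda\|\le2E_\lambda/\pi^2+|k_\lambda|+1 .
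$$

Large $E_\lambda$ is suppressed by the exponential. To control $k_\lambda$, correlate $V_N(S)$ with $V_N(e^{-2\pi i\omega/N}S)$. For $\omega>0$ this gives

$$
\sum_\lambda M_N(\lambda)e^{-2\pi i\omega k_\lambda}=\big\langle\zeta^{\mathcal N(\omega)}\big\rangle, \tag{19}
$$

where $\mathcal N(\omega)$ counts the levels in $(0,\omega)$. This characteristic function differs from 1 by at most $2\omega$. The distributions of $k_\lambda$ are therefore tight, which proves the claim.

Every sequence with bounded $\|\lambda\|$ has a subsequence of Vershik–Kerov type. This means that, for the positive and negative parts of $\lambda$, the row lengths, column lengths, and total size divided by $N$ converge. Call the limits $\mathsf a_i^\pm$, $\mathsf b_i^\pm$, and $\mathsf c^\pm+\sum_i(\mathsf a_i^\pm+\mathsf b_i^\pm)$. Along such a sequence, Theorems 1.1 and 1.2 of Okounkov and Olshanski [17] state that $\Phi_\lambda(z_1,z_2,1,\dots,1)\to\Phi(z_1)\Phi(z_2)$, where

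$$
\Phi(z)=\prod_\pm e^{\mathsf c^\pm(z^{\pm1}-1)}\prod_i\frac{1+\mathsf b_i^\pm(z^{\pm1}-1)}{[1-2\mathsf a_i^\pm(z^{\pm1}-1)]^{1/2}}. \tag{20}
$$

The convergence holds uniformly on $|z_{1,2}|=1$, and for each Taylor coefficient at $z_{1,2}=1$.

Introduce the momenta $p_i^0=(N+1-2i)/N$ and $p_i=p_i^0+4(\lambda_i-\alpha)/N$. Along the same sequences, with $z=e^{i\vartheta}$,

$$
\prod_i\frac{\phi_\vartheta(p_i)}{\phi_\vartheta(p_i^0)}\to e^{-i\alpha\vartheta}\Phi(z). \tag{21}
$$

Indeed, the box $(i,k)$ of the positive part adds $\frac4N(\ln\phi_\vartheta)'\big(1+\frac{4k-2i}N\big)+O(N^{-2})$ to the logarithm. A row of length $\mathsf aN$ and a column of length $\mathsf bN$ thus give, respectively,

$$
\frac{\phi_\vartheta(1+4\mathsf a)}{\phi_\vartheta(1)}=[1-2\mathsf a(z-1)]^{-1/2},\qquad
\frac{\phi_\vartheta(1)^2}{\phi_\vartheta(1-2\mathsf b)^2}=1+\mathsf b(z-1).
$$

Boxes outside the first $n$ rows and columns have $i,k=O(N/n)$, and each adds $[z-1+O(1/n)]/N$. The negative part is treated in the same way. The shift by $\alpha$ gives $e^{-i\alpha\vartheta}$. This proves Eq. (21). The product is bounded for all $\lambda$ by $e^{C(1+\|\lambda\|)}$. It is also bounded by $e^{C(1+E_\lambda)}$, because $|\phi_\vartheta|$ decreases with $|p|$ and a common shift of the $p_i^0$ changes the modulus by a factor bounded above.

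The exponential in Eq. (4) produces exactly $e^{-tE_\lambda-2\pi i\omega k_\lambda}$. We are thus led to

$$
Z_N=\sum_\lambda M_N(\lambda)\prod_{i=1}^N\frac{\phi(p_i)}{\phi(p_i^0)}. \tag{22}
$$

To discard large $\|\lambda\|$ here we need a sharper bound: the product in Eq. (21) is in fact bounded by a constant $C_\vartheta$. The $p_i$ are at least $2/N$ apart, so the $k$th smallest of the $|p_i|$ is at least $(k-1)/N$. The $k$th smallest of the $|p_i^0|$ is at most $k/N$. The product of moduli therefore telescopes and is at most $1/|\phi_\vartheta(1)|$.

Equations (15) and (21) now imply

$$
Z_N-\sum_{\ell,m}Z^N_{\ell m}\,e^{i\mu\psi}P_\ell(\cos\rho)\to0 .
$$

Section V shows that $Z_N\to Z$. The sum over $\ell,m$ has modulus at most one, so orthogonality and dominated convergence give $Z^N_{\ell m}\to Z_{\ell m}$.

### B. The sum over $\ell$ and $m$

We first show that $W_\ell(\mu)\le\mu^2+C_\alpha\ell^2$. One can write

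$$
T_\ell=8\,\frac{\Gamma(\kappa_1-\alpha+\frac32)\,\Gamma(\kappa_2-\alpha+1)}{\Gamma(\kappa_1-\alpha)\,\Gamma(\kappa_2-\alpha-\frac12)} .
$$

For $|\mu|\le2\ell+2$, Stirling's formula and the reflection formula give $T_\ell=O(\ell^3)$. For larger $|\mu|$, the products in Eq. (8) give

$$
\ln\frac{T_\ell}{\mu^3}=-\sum_{n\ge1}\frac{s_n}{2n\mu^{2n}},\qquad s_1=3L+2,\qquad 0\le s_n\le4(\ell+1)^{2n}.
$$

The square bracket in Eq. (8) is then $O(\ell^4/|\mu|)$. The bound follows in both ranges.

Since $|Z^N_{\ell m}(\omega)|\le Z^N_{\ell m}(0)$, it suffices to control the tails at $\omega=0$. For $|m|>2\ell$, Eq. (13) gives

$$
Z^N_{\ell m}(0)\le M_2(\kappa)\le C(1+\ell)|m|^{-6},
$$

which is summable against $m^2$.

For $|m|\le2\ell$ we need the tails of $\sum\ell^2Z^N_{\ell m}(0)$. By $O(N)$ invariance, $\Phi_\lambda(e^{iY})=1-\frac c2{\rm tr}\,Y^2+\dots$ for traceless real symmetric $Y$. The eigenvalue of $\nabla^2$ gives $c\,(N+2)(N-1)\le N^2E_\lambda/\pi^2$. Taking $Y={\rm diag}(\rho,-\rho,0,\dots)$ in Eq. (15), we find

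$$
\sum_\kappa\Lambda_{\lambda\kappa}\,\ell(\ell+1)=4c\le4E_\lambda/\pi^2 .
$$

The tightness established above, applied at time $t/2$, shows that large $\|\lambda\|$ contributes uniformly little. For bounded $\|\lambda\|$, convergence of the fourth Taylor coefficients bounds $\sum_\kappa\Lambda_{\lambda\kappa}\ell^4$. The tails are thus small uniformly in $N$ and $\omega$, and we may take the limit term by term in Eq. (18).

### C. The integrals over $\alpha$ and $\omega$

Integrating Eq. (11) against $\zeta^{-r}d\alpha$ selects one value of $r$. Let $G$ be the sum of $g_j$ over the levels in a fixed unit interval. Divide the energy axis into such intervals. Positivity of $g_j$ and the Cauchy–Schwarz inequality give

$$
\int_{-R}^R|\mathcal C_N(\alpha,\omega)|\,d\omega\le(2R+3)\langle G^2\rangle\le(2R+3)\langle g^2\rangle\langle\mathcal N(1)^2\rangle .
$$

This is bounded uniformly in $N$ and $\alpha$. Dominated convergence and Fubini's theorem therefore apply on every finite $\omega$ interval.

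It remains to let $R\to\infty$. The process is reversible, so Eq. (2) also holds backward in time, with the same drift. Subtracting the two integrated equations cancels the drift [19]. Hence $\varepsilon_j(t)-\varepsilon_j(0)$ is half the difference of two centered variables of variance $t$, and its mean square is at most $t$. Also $\langle|\varepsilon_{j+r}-\varepsilon_j|\rangle=|r|$, and $\langle g^4\rangle$ is bounded. The region $|\omega|>R$ thus contributes uniformly little. The limiting $\omega$ integrand is nonnegative, so its integral converges absolutely. This gives Eq. (9).

## V. Evaluation of $Z$

We now prove that $Z_N\to Z$.

### A. A finite Pfaffian

Put $p(y)=(2y-N+1)/N$, so that $p_i=p(n_i-2\alpha)$, and let $h_j=p(j)$ for $j=0,\dots,N-1$. With $\mathcal L_j$ the Lagrange polynomials for the nodes $0,\dots,N-1$, define the vector $\mathbf F$ by

$$
F_j(y)=\mathcal L_j(y)\,\frac{w(y)\,\phi(p(y))}{w(j)\,\phi(h_j)} .
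$$

By Eq. (13), each term of $Z_N$ is $\det[F_j(n_i-2\alpha)]$, with the $n_i$ in increasing order. In this order their parities are even, odd, even, and so on.

Let $J$ be the antisymmetric matrix whose entry for $n<n'$ is 1 if $n$ is even and $n'$ is odd, and 0 otherwise. A principal Pfaffian of $J$ equals 1 for the alternating pattern. For any other pattern it has a zero row or two equal rows, and vanishes. The minor summation formula ${\rm Pf}(FJF^T)=\sum_I{\rm Pf}J_I\det F_I$ [20] then gives

$$
Z_N={\rm Pf}\,Q(\alpha),\qquad
Q(\alpha)=\sum_{n\ {\rm even}}\ \sum_{d>0\ {\rm odd}}\mathbf F(n-2\alpha)\wedge\mathbf F(n+d-2\alpha), \tag{23}
$$

where $\mathbf u\wedge\mathbf v=\mathbf u\mathbf v^T-\mathbf v\mathbf u^T$.

The function $w$ vanishes at negative even integers and at odd integers above $N-1$. Moreover $F_j(k)=\delta_{jk}$ at the nodes. Hence $Q(0)=J$, restricted from now on to $0,\dots,N-1$.

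Let $\gamma(y)=\Gamma(\frac{1+y}2)/\Gamma(1+\frac y2)$ and $R(y)=\gamma(y)\gamma(N-1-y)$. The duplication and reflection formulas give

$$
F_j(y)=D_j\,\frac{R(y)\sin\pi y}{2\pi}\,\frac{\phi(p)}{p-h_j},\qquad
D_j=\frac{4(-1)^j}{NR(j)\phi(h_j)}. \tag{24}
$$

We write $D={\rm diag}(D_j)$. On ${\rm Im}\,p=\pm\eta$ one has, uniformly,

$$
\tfrac N4R(y)\sqrt{1-p^2}\to1,\qquad e^{\pm i\pi y}\sin\pi y\to\pm i/2 . \tag{25}
$$

### B. Dependence on the counting phase

Poisson summation gives $Q(\alpha)=\sum_{q\in\mathbb Z}\zeta^qQ_q$, with

$$
Q_q=\frac12\sum_{d>0\ {\rm odd}}\int e^{i\pi qy}\,\mathbf F(y)\wedge\mathbf F(y+d)\,dy .
$$

Define also $\hat{\mathbf F}_q=\frac12\int e^{i\pi qy}\mathbf F(y)\,dy$. For $q\ne0$ we shift the contour to ${\rm Im}\,p=\eta\,{\rm sgn}\,q$. The $\hat{\mathbf F}_q$ with $|q|\ge2$ and the $Q_q$ with $|q|\ge3$ are then exponentially small in $N$, even after summation over $q$. Equations (24) and (25) give

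$$
\hat{\mathbf F}_{\pm1}=D\,a_\pm^N,\qquad Q_{\pm2}=-D\,B^N_\pm D .
$$

Here $a_\pm^N$ and $B_\pm^N$ are analytic functions evaluated at the $h_j$. They converge to $a_\pm$ and $B_\pm$ on $[-1,1]$, uniformly and with all derivatives. In $B_\pm^N$ the sum over $d$ is a Riemann sum.

For odd $q$, the integral in $Q_q$ is even in $d$. We may thus extend the sum to all odd $d$ and apply Poisson summation again:

$$
Q_{\pm1}=\frac12\sum_k(-1)^k\,\hat{\mathbf F}_{\pm1-k}\wedge\hat{\mathbf F}_k=\hat{\mathbf F}_{\pm1}\wedge\hat{\mathbf F}_0+O(e^{-cN}).
$$

The vector $\hat{\mathbf F}_0$ is fixed by

$$
\sum_q\hat{\mathbf F}_q=\sum_{n\ {\rm even}}\mathbf F(n)=\mathbf e-D\sigma^N,\qquad
\sigma^N(h)=\frac1\pi\sum_{n\ge N,\ n\ {\rm even}}\frac{\gamma(n)\gamma(n-N)\,\phi(p(n))}{p(n)-h},
$$

where $e_j=1$ for even $j$ and $e_j=0$ otherwise. Since $\gamma(n)\sim(n/2)^{-1/2}$, the function $\sigma^N$ converges to $\sigma$, with derivatives, on compact subsets of $h<1$. For $h\le1-1/N$, comparison with the integral gives

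$$
|\sigma^N|\le C(1-h)^{-1/2},\qquad|\partial\sigma^N|\le C(1-h)^{-3/2}. \tag{26}
$$

Collecting the terms of $Q(\alpha)-Q(0)$, we obtain

$$
Q(\alpha)=J+\mathbf a\wedge\mathbf e-DK^ND,\qquad\mathbf a=Da^N. \tag{27}
$$

Here $K^N$ is Eq. (5) built from the finite-$N$ functions. The exponentially small terms are absorbed in $K^N$. They remain negligible after division by the $D_j$ and after taking difference quotients.

### C. Passage to the continuum

The term $\mathbf a\wedge\mathbf e$ does not survive. Let $\mathbf v$ be the last coordinate vector, so that $\mathbf e=J\mathbf v$. With $\mathsf G=1-\mathbf a\mathbf v^T$ we have $J+\mathbf a\wedge\mathbf e=\mathsf GJ\mathsf G^T$. Since $D_{N-1}=O(N^{-1/2})$, $\det\mathsf G\to1$.

Removing this congruence adds to $K^N$ a term $O(N^{-1/2})\,a^N\wedge K^N(\cdot,h_{N-1})$. The only large coefficient in $K^N(\cdot,h_{N-1})$ is $\sigma^N(h_{N-1})$. It multiplies $a^N$ and cancels in the wedge product. So the regular part of $K^N$ and the coefficient of $a^N\wedge\sigma^N$ both change by $O(N^{-1/2})$.

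Now expand ${\rm Pf}(J-DK^ND)$ in principal Pfaffians of the second matrix. The complementary Pfaffian of $J$ is nonzero exactly when the selected indices form disjoint adjacent pairs $(j,j+1)$. It then equals one and enters with a plus sign. Using $\gamma(y)\gamma(y+1)=2/(1+y)$, each pair carries the factor

$$
-D_jD_{j+1}=\frac{1-\bar h_j^{\,2}}{\phi(h_j)\phi(h_{j+1})},\qquad\bar h_j=\tfrac12(h_j+h_{j+1}).
$$

In each pair, subtract the first row and column from the second. This produces difference quotients and a factor $2/N=dh$. The term with $n$ pairs is then a Riemann sum for the $n$th term of Eq. (6).

Finally, a Pfaffian depends at most linearly on the rank-two term $a^N\wedge\sigma^N$. By Hadamard's inequality and Eq. (26), the Pfaffian of difference quotients is at most

$$
C^nn^{n/2}\sum_{i=1}^n(1-\bar h_{j_i})^{-3/2}.
$$

The weights $1-h^2$ make this integrable, and the factor $1/n!$ makes it summable. Dominated convergence gives $Z_N\to Z$ and completes the derivation of Eq. (9).

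## VI. A bound and two checks

The expansion in harmonics also constrains the shape of the curve. For $\alpha=n/N$ with $0\le n<N$, put $\hat g_n=\sum_{j=1}^N\zeta^j(g_j-\frac14)$. Then $e^{i\alpha\Sigma}\hat g_n$ is a single-valued function of $S$ of degree $n$. The autocorrelation of $\hat g_n$ is therefore a positive combination of the $e^{-tE_\lambda}$ with $|\lambda|=n$. For these $\lambda$,

$$
\sum_{i<k}(\lambda_i-\lambda_k)=\sum_kk(N-k)(\lambda_k-\lambda_{k+1})\ge n(N-n),
$$

because $k(N-k)$ is subadditive modulo $N$. Hence $E_\lambda\ge\pi^2\alpha(1-\alpha)$.

Exchangeability of the eigenvectors gives $\langle|\hat g_n|^2\rangle/N\to1/8$, uniformly for $n\neq0$, and $\langle\hat g_0^2\rangle=o(N^2)$. Summing over $n$, we conclude that $c_g$ is completely monotone in $x^2$ and that

$$
0\le c_g(x)\le\int_0^1e^{-\pi^2x^2\alpha(1-\alpha)}\,d\alpha. \tag{28}
$$

In particular, the universal curve has neither oscillations nor a negative part.

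The following two checks are formal and play no role in the derivation.

The first tests the Pfaffian. At $x=\vartheta_{1,2}=0$, $Z$ should reduce to the counting function (19). For small $\omega>0$ the lower contour does not contribute, and

$$
a_+\simeq\frac{\pi\omega}4,\qquad\partial'B_+\simeq\frac{\pi^2\omega^3}{48},\qquad\int_{-1}^1(1-h^2)\,\sigma'\,dh\simeq\frac4\pi .
$$

The coefficients of $\zeta$ and $\zeta^2$ in Eq. (6) thus begin as $\omega$ and $\pi^2\omega^3/36$. These are the known probabilities of finding one and two levels in a short interval.

The second tests the weight. At small $x$ the decay is dominated by close encounters of two levels. These correspond to large $\ell$, with $m=\ell\cos\xi$ and $\xi$ uniform. On average, the second term of $W_\ell$ is then $5/(4\sin^2\pi\alpha)$ times the first. The first term describes the total width, whose exchange between neighboring levels contributes in proportion to $2\sin^2\pi\alpha$. After integration over $\alpha$, the initial decay of $c_g$ is $\frac12(1+\frac52)=\frac74$ times that of the width correlator. This is the ratio given in Ref. [3].

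## VII. Conclusions

We have obtained the parametric correlator of Coulomb blockade peak heights for preserved time-reversal symmetry over the entire range of $x$. Within the circular model, Eq. (9) is an exact expression for the curve that was simulated in Ref. [5] and fitted in Ref. [3]. It also gives the correlations between different peaks. We have not evaluated it numerically.

The formula separates two ingredients. The Pfaffian $Z$ contains the level dynamics, while the rational weight $W_\ell$ contains the whole nonlinearity of the peak height. The reduction (16) uses only that $f$ is even and homogeneous of degree two. At finite $N$ it therefore applies also to unequal leads, for which only the weight changes.
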